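\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{Itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{op}{Open Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Def}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lam}{\mathcal{L}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\sign}{sign}

\title{Higher Shadows of Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
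\keywords{shadows of polytopes, Minkowski sums, monotone formulas, parametric
optimization, treewidth, polymatroids}
\subjclass[2020]{52B05, 90C31, 90C27, 68Q06}

\begin{document}

\begin{abstract}
    We show that a polytope in $\R^k$ that is assembled from $s$ points by a
    formula of convex hulls and Minkowski sums has at most $s^{O(k)}$
    vertices. The exponent is optimal up to a constant factor. A polynomial
    bound was known in the plane, whereas the available methods give a
    quasi-polynomial bound already in dimension three. The result comes from a
    B\'ezout-type theorem: a piecewise-linear formula of depth $D$ in $d$
    variables has $2^{O(dD)}$ regions of linearity. We deduce that monadic
    second-order optimization on graphs of bounded treewidth has polynomial
    parametric complexity for every fixed number of parameters. Finally, we
    show that parametric separable quadratic programs over laminar
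    polymatroids of arbitrary height have polynomially many breakpoints.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many polytopes in combinatorial optimization and algebraic complexity are built
from points by repeated use of the two operations
\[
    P \vee Q \ := \ \conv(P \cup Q)
    \qquad \text{and} \qquad
    P + Q \ := \ \{ p + q : p \in P,\ q \in Q \} \, .
\]
We call an expression in these operations a \Def{Minkowski formula}. Its
\Def{size} is the number of occurrences of points. A monotone arithmetic
formula for a polynomial $p$ gives a Minkowski formula for the Newton polytope
$\Newt(p)$, and dynamic programs on trees give Minkowski formulas for their
solution polytopes.

A \Def{$k$-shadow} of a polytope is its image under a linear map to $\R^k$.
The vertices of a shadow are the extreme solutions of a problem with $k$ linear
criteria. Their number governs the complexity of parametric
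optimization~\cite{Survey} and of convex maximization~\cite{OnnRothblum}. In
the plane, the number of vertices is subadditive under both $\vee$ and $+$.
Hence all $2$-shadows of a formula of size $s$ have at most $s$ vertices.
Hrube\v{s} and Yehudayoff~\cite{HY} turned this fact into a method for proving
lower bounds on monotone formulas. It is also the basis of the polynomial
bounds of Fern\'andez-Baca and Slutzki~\cite{FBS} and of
Eppstein~\cite{Eppstein} for one-parameter problems on tree-like structures.

The argument is confined to the plane. In $\R^3$, the sum of polytopes with $m$
and $n$ vertices can have $mn$ vertices, and a formula can nest many such sums.
Lattice point estimates help if the coordinates are small
integers~\cite{PachterSturmfels}. For arbitrary coordinates, the best bound we
are aware of is $s^{O(k \log s)}$, which follows from a standard count that we
recall below. This leaves the problem of whether shadows of formulas have
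polynomial size in any dimension $k \ge 3$. We settle it for all $k$.

\begin{Itheorem}\label{Ithm:polytopes}
    Every $k$-shadow of a polytope given by a Minkowski formula of size $s$
    has at most $s^{30k}$ vertices.
\end{Itheorem}

Zonotopes show that the exponent has to be at least $k-1$. We did not try to
optimize the constant $30$.

\subsection*{Regions of piecewise-linear formulas}
Passing to support functions turns $\vee$ and $+$ into maxima and sums. Our
proof does not use convexity, and so we also allow minima and arbitrary affine
combinations. A \emph{piecewise-linear formula} is a binary tree of such gates
with affine functions on $\R^d$ at its leaves. The gates $\max$ and $\min$ are
called \emph{switches}.

The usual way to count regions of linearity is to go through the formula level
by level; see Goldberg--Jerrum~\cite{GoldbergJerrum} and Raghu et
al.~\cite{Raghu}. A level with $w$ switches cuts each existing region by $w$
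hyperplanes into at most $(w+1)^d$ parts. For a formula of depth $D$ this gives
$2^{O(dD^2)}$ regions, and after balancing one obtains the quasi-polynomial
bound above. We reduce the exponent from $D^2$ to $D$. This is the order that
B\'ezout's theorem gives for $d$ polynomial equations of degree $2^{O(D)}$,
although here all slopes are arbitrary real numbers.

\begin{Itheorem}\label{Ithm:regions}
    Let $f : \R^d \to \R$ be computed by a piecewise-linear formula of size
    $s$ and depth $D$. Let $\reg(f)$ be the least number of convex polyhedra
    that cover $\R^d$ and on each of which $f$ is affine. Then
    \[
        \reg(f) \ \le \ 5^d \cdot 110^{dD}
        \qquad \text{and} \qquad
        \reg(f) \ \le \ s^{30d} \, .
    \]
    If every path from the root to a leaf contains at most $\Delta$ switches,
    then $\reg(f) = O_{d,\Delta}(s^d)$.
\end{Itheorem}

Hyperplane arrangements show that the last bound has the right order.

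As is common in the theory of arrangements~\cite{ClarksonShor}, we charge every
cell to an extreme point. Such a point is defined by at most $d$ switches. The
difficulty is that the same switches can define many points. To count them, we
release the highest of the defining switches and descend to a new extreme
point, which is defined by lower switches. This step is in the spirit of
Khovanskii's use of Rolle's theorem~\cite{Khovanskii}. The saving comes from
two observations. First, the descent only involves switches below the at most
$d$ defining ones, and not entire levels. Second, dropping $j$ levels offers
$2^j$ choices, and the induction can be arranged to gain a factor $4^{-j}$ in
return.

\subsection*{Parametric optimization on tree-like graphs}
Let $\varphi(X)$ be a formula of monadic second-order logic (MSO) whose free
variable $X$ ranges over sets of vertices and edges. For a graph or digraph
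$G = (V,E)$, define
\[
    P_\varphi(G) \ := \ \conv\{ \mathbf{1}_X : X \subseteq V \cup E
    \text{ satisfies } \varphi \} \, .
\]
Examples are the polytopes of paths, cuts, closures, matchings, stable sets,
and tours. For graphs of bounded treewidth, polynomial bounds on planar shadows
go back to~\cite{FBS}. Theorem~\ref{Ithm:polytopes} removes the restriction to
the plane.

\begin{Itheorem}\label{Ithm:treewidth}
    Fix $\varphi$ and $t$. For every graph $G$ with $n \ge 2$ vertices and
    treewidth at most $t$, all $k$-shadows of $P_\varphi(G)$ have $n^{O(k)}$
    vertices. For fixed $k$ and a rational projection, these vertices can be
    computed in polynomial time.
\end{Itheorem}

For paths in general acyclic digraphs, shadows of fixed dimension have
quasi-polynomial size~\cite{GR,BFP}, and planar shadows can have
$n^{\Omega(\log n)}$ vertices~\cite{Carstensen}. Gajjar and
Radhakrishnan~\cite{GR} proved this lower bound for planar graphs. Together
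with Theorem~\ref{Ithm:treewidth}, it determines the minor-closed classes on
which shortest paths have polynomial multi-parametric complexity
(Corollary~\ref{cor:dichotomy}).

\subsection*{Quadratic programs over polymatroids}
Higher shadows are useful even if there is only one parameter. Let
$K \subset \R^E$ be a polytope, let $\beta_e > 0$, and let
$\alpha_e : \R \to \R$ be affine for $e \in E$. The unique maximizer $x(t)$ of
\begin{equation}\label{eqn:QP}
    \sum_{e \in E} \Bigl( \alpha_e(t)\, x_e - \tfrac12 \beta_e x_e^2 \Bigr)
    \qquad \text{over } x \in K
\end{equation}
traces a piecewise-linear path. Klimm, Lippke, and Warode~\cite{KLW} study such
paths on polymatroids as best responses in contract design, where the number of
breakpoints controls the running time of exact optimization. They show that
this number can be exponential. For laminar polymatroids, they prove a bound
that is exponential in the height of the laminar
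family~\cite[Prop.~3.11]{KLW}. The greedy algorithm lets us read off the path
from a piecewise-linear function of two variables. This removes the dependence
on the height.

\begin{Itheorem}\label{Ithm:laminar}
    If $K$ is a laminar polymatroid on $n$ elements, then the number of
    breakpoints of $x(t)$ is bounded by a polynomial in $n$.
\end{Itheorem}

\subsection*{Organization of the paper}
Section~\ref{sec:background} fixes notation for formulas, shadows, and
polymatroids. In Section~\ref{sec:critical}, we introduce critical points and
prove the bound in terms of depth. In Section~\ref{sec:size}, we pass from
depth to size and complete the proofs of Theorems~\ref{Ithm:polytopes}
and~\ref{Ithm:regions}. Graphs of bounded treewidth are the subject of
Section~\ref{sec:treewidth}. Section~\ref{sec:quadratic} deals with quadratic
programs and ends with an open problem.

\section{Background}\label{sec:background}

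We write $\log$ for the binary logarithm and $z^+ := \max(z,0)$. For a nonempty
closed convex set $Q \subseteq \R^d$, let $\nu(Q)$ be the unique point of $Q$
of smallest Euclidean norm.

\subsection{Piecewise-linear formulas}
A \Def{(piecewise-linear) formula} in $d$ variables is a finite rooted tree in
which every node $v$ carries a function $f_v : \R^d \to \R$. If $v$ is a leaf,
then $f_v$ is affine. Every other node is a \Def{gate}. It has two children
$v', v''$, and $f_v$ is one of
\[
    \alpha f_{v'} + \beta f_{v''} + \gamma \, , \qquad
    \max(f_{v'} + \gamma, f_{v''}) \, , \qquad
    \min(f_{v'} + \gamma, f_{v''})
\]
with constants $\alpha,\beta,\gamma \in \R$ that depend on $v$. Gates of the
last two kinds are \Def{switches}, and $\gamma$ is their \Def{offset}. The
formula computes the function at its root. Its \Def{size} is the number of
leaves. By induction, if $f$ is computed by a formula, then so is
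$\alpha f + \gamma$, with the same underlying tree.

The \Def{height} $\hgt(v)$ is the length of a longest path from $v$ down to a
leaf, and the \Def{depth} of a formula is the height of its root. The nodes
\Def{below} $v$ are its proper descendants. Induction on $\hgt(v)$ shows that
\begin{equation}\label{eqn:levels}
    \text{the subtree rooted at $v$ has at most $2^j$ nodes of height
    $\hgt(v) - j$.}
\end{equation}

Let $S$ be the set of switches. The \Def{switching function} of $g \in S$ is
\[
    \delta_g \ := \ \pm (f_{g'} + \gamma - f_{g''}) \, ,
\]
with the sign $+$ for a maximum and $-$ for a minimum. So $g$ returns its first
argument where $\delta_g \ge 0$ and its second argument where $\delta_g \le 0$.
Given $\sigma \in \{\pm 1\}^S$, we can force every switch $g$ to return its
first argument if $\sigma_g = +1$ and its second argument otherwise. This turns
$f_v$ and $\delta_g$ into affine functions $f_v^\sigma$ and $\delta_g^\sigma$.
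Note that $\delta_g^\sigma$ only depends on the signs of the switches below
$g$. The \Def{cell} of $\sigma$ is the polyhedron
\[
    C_\sigma \ := \ \{ x \in \R^d : \sigma_g \delta_g^\sigma(x) \ge 0
    \text{ for all } g \in S \} \, .
\]
A set $B \subseteq S$ is a \Def{lower set} if it contains every switch that is
below one of its elements.

\begin{lemma}\label{lem:consistent}
    Let $B$ be a lower set, $\sigma \in \{\pm1\}^S$, and $x \in \R^d$. Then
    $\sigma_g \delta_g^\sigma(x) \ge 0$ for all $g \in B$ if and only if
    $\sigma_g \delta_g(x) \ge 0$ for all $g \in B$. In this case
    $f_v(x) = f_v^\sigma(x)$ whenever all switches in the subtree rooted at
    $v$ belong to $B$.
\end{lemma}
\begin{proof}
    Assume either of the two conditions. We prove the last claim by induction
    on $\hgt(v)$. Only the case of a switch $v \in B$ needs an argument. The
    claim for the children gives $\delta_v(x) = \delta_v^\sigma(x)$. Thus
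    $\sigma_v \delta_v(x) \ge 0$, and the argument selected by $\sigma_v$ has
    the value $f_v(x)$. We have also shown that
    $\delta_g(x) = \delta^\sigma_g(x)$ for all $g \in B$, which gives the
    equivalence.
\end{proof}

For $B = S$, the lemma shows that the cells cover $\R^d$, and that
$f_v = f_v^\sigma$ and $\delta_g = \delta_g^\sigma$ on $C_\sigma$.

\subsection{Shadows and support functions}
The support function of a polytope $P \subset \R^k$ is
$h_P(w) := \max\{ \langle w, x \rangle : x \in P\}$. It satisfies
$h_{P \vee Q} = \max(h_P,h_Q)$ and $h_{P+Q} = h_P + h_Q$. A Minkowski formula
for $P$ therefore gives a piecewise-linear formula of the same size for $h_P$.
Every vertex of $P$ is the gradient of $h_P$ on some nonempty open set. Hence
\begin{equation}\label{eqn:vertices}
    P \text{ has at most } \reg(h_P) \text{ vertices.}
\end{equation}
Linear maps commute with $\vee$ and $+$. Thus a Minkowski formula for $P$ gives
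one of the same size for every shadow of $P$.

\subsection{Polymatroids}\label{sec:polymatroids}
The following facts are due to Edmonds~\cite{Edmonds}; see
also~\cite{FujishigeBook}. For $x \in \R^E$ and $A \subseteq E$, write
$x(A) := \sum_{e \in A} x_e$. A submodular function $\rho : 2^E \to \R$ with
$\rho(\emptyset) = 0$ has the \Def{base polytope}
\[
    B_\rho \ := \ \{ x \in \R^E : x(E) = \rho(E),\ x(A) \le \rho(A)
    \text{ for all } A \subseteq E \} \, .
\]
If $\rho$ is monotone, it also has the \Def{polymatroid}
\[
    P_\rho \ := \ \{ x \in \R^E : x \ge 0,\ x(A) \le \rho(A)
    \text{ for all } A \subseteq E \} \, .
\]

\begin{theorem}[Greedy algorithm]\label{thm:greedy}
    Let $y \in \R^E$ and $A_\mu := \{ e \in E : y_e > \mu \}$. If $x$
    maximizes $\langle y, \cdot \rangle$ over $B_\rho$, then
    $x(A_\mu) = \rho(A_\mu)$ for all $\mu \in \R$. If $x$ maximizes
    $\langle y, \cdot \rangle$ over $P_\rho$, then this equality holds for all
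    $\mu \ge 0$, and $x_e = 0$ whenever $y_e < 0$.
\end{theorem}

For monotone $\rho$ and $z \ge 0$, we will also use the rank formula
\begin{equation}\label{eqn:rank}
    r(z) \ := \ \max\{ x(E) : x \in P_\rho,\ x \le z \}
    \ = \ \min_{A \subseteq E} \bigl( \rho(A) + z(E \setminus A) \bigr) \, .
\end{equation}

A family $\Lam$ of nonempty subsets of $E$ is \Def{laminar} if any two of its
members are nested or disjoint. It has fewer than $2|E|$ members. If $\Lam$
covers $E$ and $u_A \ge 0$ for $A \in \Lam$, then
$\{ x \ge 0 : x(A) \le u_A \text{ for all } A \in \Lam \}$ is a polymatroid,
called a \Def{laminar polymatroid}.

\section{Cells and Critical Points}\label{sec:critical}

Fix a formula in $d$ variables with set of switches $S$. The goal of this
section is the first bound in Theorem~\ref{Ithm:regions}.

\begin{theorem}\label{thm:depth}
    If $f$ is computed by a formula of depth $D$, then
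    $\reg(f) \le 5^d \cdot 110^{dD}$.
\end{theorem}

A degenerate formula can have $2^{|S|}$ nonempty cells, and so we begin with a
perturbation. For $U \subseteq S$ and $\sigma \in \{\pm1\}^S$, let
\[
    L_U^\sigma \ := \ \{ x \in \R^d : \delta_g^\sigma(x) = 0
    \text{ for all } g \in U \} \, .
\]
We call the formula \Def{generic} if the following holds for all $\sigma$ and
all $U$, including $U = \emptyset$. If the linear parts of
$(\delta^\sigma_g)_{g \in U}$ are linearly independent, then no
$\delta_g^\sigma$ with $g \notin U$ vanishes at $\nu(L_U^\sigma)$.

\begin{lemma}\label{lem:generic}
    Let $f$ be computed by a formula. The offsets can be changed so that the
    new formula is generic and has $C_\sigma \neq \emptyset$ for at least
    $\reg(f)$ sign vectors $\sigma$.
\end{lemma}
\begin{proof}
    Regard the offsets $\gamma = (\gamma_g)_{g \in S}$ as variables and fix
    $\sigma$. The linear part of $\delta_g^\sigma$ does not depend on
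    $\gamma$. Its constant term $b_g$ is $\pm\gamma_g$ plus an affine function
    of the offsets below $g$. Hence $\gamma \mapsto b$ is an affine
    automorphism of $\R^S$. If the linear parts indexed by $U$ are
    independent, then $\nu(L_U^\sigma)$ is a linear function of
    $(b_u)_{u \in U}$. For $g \notin U$, the equation
    $\delta_g^\sigma(\nu(L_U^\sigma)) = 0$ is then linear in $b$, and $b_g$
    occurs with coefficient $1$. So the formula is generic for all $\gamma$
    outside of finitely many hyperplanes.

    Choose generic offsets $\gamma^1, \gamma^2, \dots$ that converge to the
    given ones. After passing to a subsequence, the set $\Sigma$ of sign
    vectors with nonempty cells is the same for all $\gamma^i$. Let
    $x \in \R^d$. There is a $\sigma \in \Sigma$ whose cell contains $x$ for
    infinitely many $i$. By continuity, $x$ lies in the cell $C_\sigma$ of the
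    given formula. Thus the cells of the given formula indexed by $\Sigma$
    cover $\R^d$, and $\reg(f) \le |\Sigma|$.
\end{proof}

For the rest of this section, the formula is generic. For $x \in \R^d$, let
$Z(x) := \{ g \in S : \delta_g(x) = 0 \}$. The set of \Def{critical points} of
$U \subseteq S$ is
\[
    \Crit(U) \ := \ \{ x \in \R^d : x \in C_\sigma \text{ and }
    x = \nu(L_U^\sigma) \text{ for some } \sigma \in \{\pm1\}^S \} \, .
\]
It is finite, and $\Crit(\emptyset) = \{0\}$.

\begin{lemma}\label{lem:support}
    If $x \in \Crit(U)$, then $Z(x) = U$ and $|U| \le d$.
\end{lemma}
\begin{proof}
    Let $x = \nu(L_U^\sigma) \in C_\sigma$. Choose $U_1 \subseteq U$ so that
    the linear parts of $(\delta_g^\sigma)_{g \in U_1}$ form a basis for the
    span of those indexed by $U$. Since $L_U^\sigma$ is nonempty, it equals
    $L_{U_1}^\sigma$. We have $\delta_g(x) = \delta_g^\sigma(x)$ for all $g$,
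    and so genericity gives $U \subseteq Z(x) \subseteq U_1$.
\end{proof}

Critical points arise whenever we minimize the norm subject to the sign
conditions of a lower set.

\begin{lemma}\label{lem:nearest}
    Let $U' \subseteq S$, and let $B$ be a lower set that contains all
    switches below the elements of $U'$. Suppose that
    \[
        Q \ := \ \{ y \in L_{U'}^\sigma : \sigma_g \delta_g^\sigma(y) \ge 0
        \text{ for all } g \in B \}
    \]
    is nonempty, and let $y := \nu(Q)$. Then $y \in \Crit(U' \cup W)$ for some
    $W \subseteq B \setminus U'$. Moreover, $\sigma_g = \sign \delta_g(y)$ for
    all $g \in B \setminus Z(y)$.
\end{lemma}
\begin{proof}
    Let $W := \{ g \in B \setminus U' : \delta_g^\sigma(y) = 0 \}$. The
    inequalities indexed by $B \setminus (U' \cup W)$ are strict at $y$. So
    $Q$ contains a neighborhood of $y$ in $L^\sigma_{U' \cup W}$, and
    convexity of the norm gives $y = \nu(L^\sigma_{U' \cup W})$.

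    By Lemma~\ref{lem:consistent}, we have $\sigma_g \delta_g(y) \ge 0$ for
    all $g \in B$. This proves the last claim. Choose $\tau \in \{\pm1\}^S$
    that agrees with $\sigma$ on $B$ and satisfies $\tau_g \delta_g(y) \ge 0$
    for $g \notin B$. Then $y \in C_\tau$, again by
    Lemma~\ref{lem:consistent}. For $g \in U' \cup W$, all switches below $g$
    are in $B$, and therefore $\delta_g^\tau = \delta_g^\sigma$. Hence
    $y = \nu(L^\tau_{U' \cup W})$.
\end{proof}

\begin{cor}\label{cor:cells}
    The number of $\sigma$ with $C_\sigma \neq \emptyset$ is at most
    $\sum_{|U| \le d} 2^{|U|} \, |\Crit(U)|$.
\end{cor}
\begin{proof}
    Apply Lemma~\ref{lem:nearest} with $U' = \emptyset$ and $B = S$. The point
    $\nu(C_\sigma)$ lies in some $\Crit(U)$. By Lemma~\ref{lem:support}, we
    have $|U| \le d$ and the point determines $\sigma$ outside of $U$.
\end{proof}

The next statement is the descent step. Its point is that only switches below
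$U$ are involved, however large the rest of the formula may be.

\begin{prop}\label{prop:descent}
    Let $U' \subseteq U \subseteq S$, and let $B$ be the set of switches that
    are below some element of $U$. Then
    \[
        |\Crit(U)| \ \le \ 2^d \sum_{W \subseteq B \setminus U'}
        |\Crit(U' \cup W)| \, .
    \]
\end{prop}
\begin{proof}
    For each $x \in \Crit(U)$, choose $\sigma$ with
    $x = \nu(L_U^\sigma) \in C_\sigma$. The polyhedron $Q$ of
    Lemma~\ref{lem:nearest} contains $x$. We map $x$ to $y := \nu(Q)$, which
    lies in one of the sets $\Crit(U' \cup W)$.

    The point $y$ determines $\sigma$ on $B \setminus Z(y)$, and
    $|Z(y)| \le d$. So there are at most $2^d$ possibilities for the
    restriction of $\sigma$ to $B$. This restriction determines
    $\delta_g^\sigma$ for all $g \in U$, and hence it determines
    $x = \nu(L_U^\sigma)$. Thus every $y$ has at most $2^d$ preimages.
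\end{proof}

We solve this recursion with a bound that rewards every switch for being low.
Let $M := (2\mathrm{e}^4)^d$, and note that $2\mathrm{e}^4 < 110$.

\begin{prop}\label{prop:critical}
    Let $h \ge 0$, and let $U$ be a set of switches of height at most $h$.
    Then
    \[
        |\Crit(U)| \ \le \ M^h \prod_{g \in U} 4^{\hgt(g) - h} \, .
    \]
\end{prop}
\begin{proof}
    We use induction on $h$. For $h = 0$, we have $U = \emptyset$ and both
    sides equal $1$. Let $h \ge 1$. By Lemma~\ref{lem:support}, we may assume
    $|U| \le d$. Put $U' := \{ g \in U : \hgt(g) < h \}$, and let $B$ be as
    in Proposition~\ref{prop:descent}. All switches in $U' \cup B$ have height
    at most $h-1$. Proposition~\ref{prop:descent} and the induction hypothesis
    give
    \begin{equation}\label{eqn:step}
        |\Crit(U)| \ \le \ 2^d M^{h-1}
        \prod_{g \in U'} 4^{\hgt(g) - h + 1}
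        \prod_{g \in B} \bigl( 1 + 4^{\hgt(g) - h + 1} \bigr) \, .
    \end{equation}
    The first product equals $4^{|U'|} \prod_{g \in U} 4^{\hgt(g) - h}$. To
    estimate the second one, let $u \in U$. By~\eqref{eqn:levels},
    \[
        \sum_{g \text{ below } u} 4^{\hgt(g) - h + 1}
        \ \le \ \sum_{j \ge 1} 2^j \, 4^{\hgt(u) - j - h + 1}
        \ = \ 4^{\hgt(u) - h + 1} \, .
    \]
    This is at most $1$ for $u \in U'$, and it equals $4$ for
    $u \in U \setminus U'$. Using $1 + z \le \mathrm{e}^z$, the second product
    in~\eqref{eqn:step} is at most $\mathrm{e}^{|U'| + 4|U \setminus U'|}$.
    Since $4\mathrm{e} < \mathrm{e}^4$, we obtain
    \[
        |\Crit(U)| \ \le \ 2^d \mathrm{e}^{4|U|} M^{h-1}
        \prod_{g \in U} 4^{\hgt(g) - h}
        \ \le \ M^h \prod_{g \in U} 4^{\hgt(g) - h} \, . \qedhere
    \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
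    By Lemma~\ref{lem:generic}, it suffices to count the nonempty cells of a
    generic formula of depth $D$. From~\eqref{eqn:levels} we get
    $\sum_{g \in S} 2 \cdot 4^{\hgt(g) - D} \le 4$. By
    Corollary~\ref{cor:cells} and Proposition~\ref{prop:critical} with
    $h = D$, the number of nonempty cells is at most
    \[
        M^D \sum_{|U| \le d} \ \prod_{g \in U} 2 \cdot 4^{\hgt(g) - D}
        \ \le \ M^D \sum_{i=0}^d 4^i
        \ \le \ 5^d M^D \, . \qedhere
    \]
\end{proof}

\section{From Depth to Size}\label{sec:size}

Brent~\cite{Brent} showed that arithmetic formulas can be balanced to
logarithmic depth. His method applies to piecewise-linear formulas as well. For
$-\infty \le \ell \le u \le \infty$, write
$\clip(z;\ell,u) := \min(u,\max(\ell,z))$.

\begin{lemma}\label{lem:balance}
    A function computed by a formula of size $s$ is computed by a formula of
    depth at most $4 \log s$.
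\end{lemma}
\begin{proof}
    We use induction on $s$, the case $s=1$ being clear. For $s \ge 2$, there
    is a gate $v$ whose subtree has more than $s/2$ leaves, while the subtrees
    of its children have at most $s/2$ leaves each. We claim that every node
    $w$ on the path from $v$ to the root satisfies
    \[
        f_w \ = \ \clip(a f_v + b;\ \ell, u)
    \]
    with $a \in \R$ and $\ell \le u$ pointwise. Here each of $b,\ell,u$ is
    either trivial, meaning $b = 0$, $\ell = -\infty$, or $u = \infty$, or
    computed by a formula whose size is at most the number of leaves below $w$
    that are not below $v$.

    For $w = v$, take $a=1$ and all three trivial. In the next gate on the
    path, the function is combined with the function $p$ at the sibling.
    Adding a constant preserves the claimed form, so we may ignore offsets.
    We have
    \begin{align*}
        \max(\clip(z;\ell,u),\, p) \ &= \
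            \clip(z;\ \max(\ell,p),\ \max(u,p)) \, , \\
        \min(\clip(z;\ell,u),\, p) \ &= \
            \clip(z;\ \min(\ell,p),\ \min(u,p)) \, , \\
        \alpha \clip(z;\ell,u) + \beta p \ &= \
            \clip(\alpha z + \beta p;\ \alpha\ell + \beta p,\
            \alpha u + \beta p) \qquad \text{for } \alpha > 0 \, .
    \end{align*}
    For $\alpha < 0$, the two bounds in the last line are exchanged. For
    $\alpha = 0$, take $a = 0$, $b = \beta p$, and trivial bounds. In all
    cases the sizes of $b,\ell,u$ grow by at most the size of the sibling's
    subtree. This proves the claim.

    At the root, the nontrivial ones among $b,\ell,u$ have formulas of size at
    most $s/2$, and so do $f_{v'}$ and $f_{v''}$. By induction, they have
    formulas of depth at most $4 \log s - 4$. We need one more level for
    $f_v$, one for $a f_v + b$, and two for $\clip$.
\end{proof}

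If switches are nested only a bounded number of times, a different order of
descent gives the optimal exponent.

\begin{prop}\label{prop:shallow}
    Let $f$ be computed by a formula of size $s$ in $d$ variables with at most
    $\Delta$ switches on every path from the root to a leaf. Then
    $\reg(f) = O_{d,\Delta}(s^d)$.
\end{prop}
\begin{proof}
    By Lemma~\ref{lem:generic}, it suffices to count the nonempty cells of a
    generic formula. Let the \emph{weight} $\omega(g) \le s$ of a switch $g$
    be the number of switches in the subtree rooted at $g$. For every nonempty
    $U \subseteq S$ with $|U| \le d$, fix an element $u^* \in U$ of maximal
    weight, and let $B$ be the set of switches below elements of $U$. A
    \emph{step} leads from $U$ to a set $V = (U \setminus \{u^*\}) \cup W$
    with $W \subseteq B \setminus U$ and $|V| \le d$. Since $u^* \notin B$,
    Proposition~\ref{prop:descent} gives
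    \begin{equation}\label{eqn:steps}
        |\Crit(U)| \ \le \ 2^d \sum_{U \to V} |\Crit(V)| \, .
    \end{equation}

    We first show that a sequence of steps has length at most
    $T := d + d^2 + \dots + d^\Delta$. Whenever a switch enters the current
    set, we choose an element above it in the previous set and call it the
    \emph{sponsor}. A switch is strictly lighter than its sponsor and cannot
    be removed while the sponsor is present. So all switches with the same
    sponsor are present at the same time, and there are at most $d$ of them.
    Chains of sponsors have at most $\Delta$ members. Hence there are at most
    $T$ entries in total, counting the initial elements, and every step
    removes one of them.

    Put $\Phi(\emptyset) := 1$ and
    $\Phi(U) := \omega(u^*)^{d - |U|} \prod_{g \in U} \omega(g)$. No element
    of $V$ is heavier than $u^*$, and
    $\sum_{g \in B} \omega(g) \le d \Delta\, \omega(u^*)$. Therefore
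    \[
        \sum_{U \to V} \Phi(V)
        \ \le \ \Phi(U) \sum_{W \subseteq B} \ \prod_{g \in W}
            \frac{\omega(g)}{\omega(u^*)}
        \ \le \ \mathrm{e}^{d\Delta} \, \Phi(U) \, .
    \]
    Together with~\eqref{eqn:steps}, induction on the length of a longest
    sequence of steps from $U$ shows that $|\Crit(U)| \le c\, \Phi(U)$ for
    $c := (2^d \mathrm{e}^{d\Delta})^T$. Finally,
    $\sum_{g \in S} \omega(g) \le \Delta s$, and so Corollary~\ref{cor:cells}
    bounds the number of nonempty cells by
    \[
        2^d c \sum_{|U| \le d} \Phi(U)
        \ \le \ 2^d c \, s^d \prod_{g \in S}
            \Bigl( 1 + \frac{\omega(g)}{s} \Bigr)
        \ \le \ 2^d c \, \mathrm{e}^{\Delta} s^d \, . \qedhere
    \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ithm:regions}]
    The first and the last bound are Theorem~\ref{thm:depth} and
    Proposition~\ref{prop:shallow}. The remaining bound is trivial for $s=1$.
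    For $s \ge 2$, Lemma~\ref{lem:balance} and Theorem~\ref{thm:depth} give
    \[
        \reg(f) \ \le \ \bigl( 5 \, s^{4 \log 110} \bigr)^d
        \ \le \ s^{30d} \, ,
    \]
    because $\log 5 + 4 \log 110 < 30$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ithm:polytopes}]
    The support function of the shadow is computed by a formula of size $s$ in
    $k$ variables. Now apply Theorem~\ref{Ithm:regions}
    and~\eqref{eqn:vertices}.
\end{proof}

Since Theorem~\ref{Ithm:regions} allows subtraction, the consequence for Newton
polytopes also holds in the presence of divisions.

\begin{cor}
    Let $p$ be a polynomial computed by an arithmetic formula with $s$ leaves
    that uses variables, positive constants, and the operations $+$, $\times$,
    and $\div$. Then every $k$-shadow of $\Newt(p)$ has at most $s^{30k}$
    vertices.
\end{cor}
\begin{proof}
    For the rational function $q$ at a node, consider
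    \[
        \widehat{q}(w) \ := \ \lim_{z \to \infty} \tfrac1z
        \log q(2^{zw_1},\dots,2^{zw_n}) \, .
    \]
    The limit is $w_i$ for a variable and $0$ for a constant. It turns
    $+,\times,\div$ into $\max,+,-$. So $\widehat{p}$ is computed by a
    piecewise-linear formula of size $s$. It agrees with $h_{\Newt(p)}$
    whenever $w$ is maximized at a single vertex, and hence everywhere by
    continuity. The shadow under a linear map $\pi$ has the support function
    $\widehat{p} \circ \pi^{\top}$, which has a formula of size $s$ in $k$
    variables.
\end{proof}

\begin{example}[Zonotopes and Hanner polytopes]\label{ex:zonotope}
    The sum of $n \ge k$ segments in general position in $\R^k$ has a
    Minkowski formula of size $2n$ and has
    $2\sum_{i=0}^{k-1} \binom{n-1}{i}$ vertices. So the exponent in
    Theorem~\ref{Ithm:polytopes} cannot be smaller than $k-1$. These zonotopes
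    are shadows of the cube. More generally, an $n$-dimensional Hanner
    polytope is obtained from $n$ symmetric segments by products and free
    sums. It has a Minkowski formula of size $2n$, and so all its $k$-shadows
    have at most $(2n)^{30k}$ vertices.
\end{example}

\begin{example}[Sawtooth functions]\label{ex:sawtooth}
    Without convexity, the exponent can be larger than $d$. Iterated sawtooth
    functions, as in~\cite{Telgarsky}, show this. The function
    $\psi(z) = 3z - 6\clip(z;-1,1)$ maps each of the intervals $[-3,-1]$,
    $[-1,1]$, and $[1,3]$ affinely onto $[-3,3]$. It uses its argument only
    twice. So the $j$-th iterate $\psi_j$ has $3^j$ pieces and a formula of
    size $3 \cdot 2^j - 2$. The function $\psi_j(x_1) + \dots + \psi_j(x_d)$
    has $3^{jd}$ regions and a formula of size less than $3d \cdot 2^j$. Thus
    the constant $30$ in Theorem~\ref{Ithm:regions} cannot be replaced by
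    anything smaller than $\log 3$.
\end{example}

\section{Graphs of Bounded Treewidth}\label{sec:treewidth}

We first isolate the structure that dynamic programs on trees have in common. A
\Def{tree model} consists of a tree $T$, a finite set of \Def{states} $Q_v$ for
every node $v$, a vector $a_v(i) \in \R^N$ for every $i \in Q_v$, and a set of
allowed pairs of states for every edge. A \Def{configuration} is a choice of
states $(i_v)_{v \in T}$ that is allowed on all edges. The polytope of the
model is the convex hull of the vectors $\sum_v a_v(i_v)$ over all
configurations.

\begin{lemma}\label{lem:tree}
    Consider a tree model with $n$ nodes and at most $q$ states per node. If
    its polytope is nonempty, then it has a Minkowski formula of size at most
    $n\, q^{1 + \log n}$.
\end{lemma}
\begin{proof}
    This is the usual centroid recursion. Choose a node $v$ such that the
    components $T_1,\dots,T_m$ of $T - v$ have $n_j \le n/2$ nodes. For
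    $i \in Q_v$, let $P_{i,j}$ be the polytope of the model on $T_j$ in which
    the neighbor of $v$ is restricted to the states allowed with $i$. The
    polytope of the model is
    \[
        \bigvee_i \bigl( \{a_v(i)\} + P_{i,1} + \dots + P_{i,m} \bigr) \, ,
    \]
    where $i$ ranges over the states for which all $P_{i,j}$ are nonempty. By
    induction, the resulting formula has size at most
    $q\,(1 + \sum_j n_j\, q^{\log n}) \le n\, q^{1 + \log n}$.
\end{proof}

For fixed $q$, this size is polynomial in $n$, and the recursion produces the
formula in polynomial time.

We use the translation of MSO formulas into tree automata due to
Courcelle~\cite{Courcelle} and Arnborg, Lagergren, and Seese~\cite{ALS}. Combined
with Bodlaender's algorithm for tree decompositions~\cite{Bodlaender}, it can
be stated as follows.

\begin{theorem}[\cite{Courcelle,ALS,Bodlaender}]\label{thm:automaton}
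    For every $\varphi$ and $t$, there is a finite deterministic bottom-up
    tree automaton with the following property. Given $G = (V,E)$ of treewidth
    at most $t$, one can compute in polynomial time a labeled binary tree $T$
    with $O(|V| + |E|)$ nodes and an injection of $V \cup E$ into its nodes. A
    set $X \subseteq V \cup E$ satisfies $\varphi$ if and only if the
    automaton accepts $T$ with exactly the nodes of $X$ marked.
\end{theorem}

\begin{cor}\label{cor:mso}
    For fixed $\varphi$ and $t$, if $G$ has treewidth at most $t$ and
    $P_\varphi(G) \neq \emptyset$, then $P_\varphi(G)$ has a Minkowski formula
    of polynomial size, which can be found in polynomial time.
\end{cor}
\begin{proof}
    We define a tree model on $T$. A state of a node records whether it is
    marked, together with the states of the automaton at its children. Only
    nodes from $V \cup E$ may be marked. These data determine the state of the
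    automaton at the node itself. An edge allows a pair of states if the
    automaton state at the child is the one recorded by the parent. At the
    root, we only keep the states that lead to acceptance. A marked node
    contributes its unit vector in $\R^{V \cup E}$, and an unmarked node
    contributes $0$. The configurations correspond to the sets $X$ that
    satisfy $\varphi$, and the number of states only depends on $\varphi$ and
    $t$. So Lemma~\ref{lem:tree} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ithm:treewidth}]
    The bound follows from Corollary~\ref{cor:mso} and
    Theorem~\ref{Ithm:polytopes}. To compute the vertices, we project the
    leaves of the formula and evaluate it from the bottom up. This is the
    polytope propagation of Pachter and Sturmfels~\cite{PachterSturmfels}. At
    each gate, we form the union or the pairwise sums of the two vertex sets
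    and discard non-vertices by linear programming. If the formula has size
    $s$, then Theorem~\ref{Ithm:polytopes} applies to all subformulas, and so
    every vertex set has at most $s^{30k}$ elements. Each vertex is a sum of
    at most $s$ leaves and thus has polynomial bit length.
\end{proof}

The algorithm can carry along a set $X$ for every vertex. Since a convex
function attains its maximum over a polytope at a vertex, we obtain the
following.

\begin{cor}
    Fix $\varphi$, $t$, and $k$. Given a graph of treewidth at most $t$,
    rational weights $w_1,\dots,w_k$ on its vertices and edges, and a
    comparison oracle for a convex function $c : \R^k \to \R$, one can
    maximize $c(w_1(X),\dots,w_k(X))$ over all $X$ that satisfy $\varphi$ in
    polynomial time.
\end{cor}

The method of Onn and Rothblum~\cite{OnnRothblum} gives such an algorithm for
polytopes with polynomially many edge directions. That hypothesis already fails
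for paths in series-parallel digraphs.

For paths, the restriction to bounded treewidth cannot be relaxed among
minor-closed classes. The \Def{path polytope} of a digraph with two terminals
is the convex hull of the incidence vectors of the directed paths from the
first terminal to the second.

\begin{cor}\label{cor:dichotomy}
    Let $\mathcal{G}$ be a minor-closed class of graphs and fix $k \ge 2$. The
    $k$-shadows of path polytopes of digraphs with underlying graph in
    $\mathcal{G}$ have polynomially many vertices if and only if $\mathcal{G}$
    has bounded treewidth.
\end{cor}
\begin{proof}
    Directed paths between two terminals are definable in MSO. So bounded
    treewidth is sufficient by Theorem~\ref{Ithm:treewidth}. A minor-closed
    class of unbounded treewidth contains all planar graphs~\cite{RS}.
    By~\cite{GR}, there are planar digraphs on $n$ vertices, with arc weights
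    that are affine in one parameter, for which the length of a shortest path
    has $n^{\Omega(\log n)}$ linear pieces. Each piece gives a vertex of a
    $2$-shadow.
\end{proof}

\section{Quadratic Programs over Polymatroids}\label{sec:quadratic}

Let $\rho$ be a submodular function on a set $E$ of size $n$ with
$\rho(\emptyset) = 0$. Its \Def{conjugate} is
\[
    \rho^*(w) \ := \ \max_{A \subseteq E} \bigl( w(A) - \rho(A) \bigr)
    \qquad \text{for } w \in \R^E \, .
\]
It goes back to Fujishige~\cite{Fujishige} that a separable quadratic program
over $B_\rho$ is solved by evaluating $\rho^*$ along a line. If the program
depends on a parameter, then these lines sweep out a plane, and
Theorem~\ref{Ithm:regions} applies with $d=2$.

\begin{prop}\label{prop:path}
    Suppose that $\rho^*$ is computed by a formula of size $s$. Let
    $K = B_\rho$, or let $\rho$ be monotone and $K = P_\rho$. Then the number
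    of breakpoints of the maximizer $x(t)$ of~\eqref{eqn:QP} is bounded by a
    polynomial in $n$ and $s$.
\end{prop}
\begin{proof}
    The point $x(t)$ is the projection of $(\alpha_e(t)/\beta_e)_{e \in E}$
    onto $K$ in a weighted Euclidean norm. So it depends continuously on $t$.
    Define
    \[
        w_e(t,\mu) \ := \ \frac{\alpha_e(t) - \mu}{\beta_e}
        \qquad \text{and} \qquad
        F(t,\mu) \ := \ \rho^*(w(t,\mu)) \, .
    \]
    The function $F$ has a formula of size $s$ in two variables. By
    Theorem~\ref{Ithm:regions}, the plane is covered by $N \le s^{60}$ convex
    polyhedra on which $F$ agrees with affine functions $F_1,\dots,F_N$.

    Fix $t$, and write $x = x(t)$ and $y_e := \alpha_e(t) - \beta_e x_e$. By
    optimality, $x$ maximizes $\langle y, \cdot \rangle$ over $K$. For every
    $A \subseteq E$, the inequality $x(A) \le \rho(A)$ gives
    \[
        \sum_{e \in A} w_e(t,\mu) - \rho(A)
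        \ \le \ \sum_{e \in A} \frac{y_e - \mu}{\beta_e}
        \ \le \ \sum_{e \in E} \frac{(y_e - \mu)^+}{\beta_e} \, .
    \]
    By Theorem~\ref{thm:greedy}, equality holds for $A = A_\mu$, provided that
    $\mu \ge 0$ in the case $K = P_\rho$. In this range we therefore have
    $F(t,\mu) = \sum_e (y_e - \mu)^+ / \beta_e$.

    Let $e \in E$. If $K = P_\rho$ and $y_e \le 0$, then $x_e$ equals $0$ or
    $\alpha_e(t)/\beta_e$. In all other cases, the slope of $F(t,\cdot)$
    changes at $\mu = y_e$. Hence $F_i(t,y_e) = F_j(t,y_e)$ for two functions
    $F_i, F_j$ with different coefficients of $\mu$. Solving this equation
    expresses $y_e$, and thus $x_e$, by an affine function of $t$ that only
    depends on $e$ and $\{i,j\}$.

    So for each $e$, there is a list of at most $\binom{N}{2} + 2$ affine
    functions such that $x_e(t)$ agrees with one of them for every $t$. By
    continuity, $x_e(t)$ is affine on each interval on which no two distinct
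    members of the list agree. This leaves at most $nN^4$ breakpoints in
    total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ithm:laminar}]
    Let $K = P_\rho$ be given by a laminar family $\Lam$ with capacities
    $u_A$. Since $\rho$ is monotone, we have $\rho^*(w) = \rho^*(w^+)$, where
    $w^+$ is taken coordinatewise. By~\eqref{eqn:rank},
    \[
        \rho^*(w) \ = \ w^+(E) - r(w^+) \, .
    \]
    For $A \in \Lam$, let $A_1,\dots,A_m$ be the maximal members of $\Lam$
    that are properly contained in $A$. Define recursively
    \[
        r_A(z) \ := \ \min\Bigl( u_A,\ \ r_{A_1}(z) + \dots + r_{A_m}(z)
        + z\bigl( A \setminus (A_1 \cup \dots \cup A_m) \bigr) \Bigr) \, .
    \]
    Feasible vectors can be scaled down. So by induction, $r_A(z)$ is the
    maximum of $x(A)$ subject to $0 \le x \le z$ and the constraints of the
    members of $\Lam$ contained in $A$. Thus $r(z)$ is the sum of $r_A(z)$
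    over the maximal members of $\Lam$.

    The resulting formula for $\rho^*$ uses each $w_e^+ = \max(w_e,0)$ twice
    and each capacity once. Its size is at most $6n$, and
    Proposition~\ref{prop:path} applies.
\end{proof}

\begin{example}[Total variation paths]
    Let $G = (V,E)$ be a graph with edge weights $c_{uv} \ge 0$ and let
    $z \in \R^V$. For $\lambda > 0$, let $y(\lambda)$ be the minimizer of
    \[
        \tfrac12 \|y - z\|^2 + \lambda \sum_{uv \in E} c_{uv} |y_u - y_v| \, .
    \]
    The sum is the support function of $B_\rho$ for the cut function $\rho$ of
    $G$. By Moreau's decomposition, $y(\lambda) = z - \lambda\, x(1/\lambda)$,
    where $x(t)$ is the Euclidean projection of $tz$ onto $B_\rho$. This is
    the case $\alpha(t) = tz$ and $\beta_v = 1$ of~\eqref{eqn:QP}. There is an
    MSO formula $\varphi$ that describes a vertex set together with the edges
    leaving it, and $\rho^*(w)$ is the value of the support function of
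    $P_\varphi(G)$ at $(w,-c)$. By Corollary~\ref{cor:mso} and
    Proposition~\ref{prop:path}, the path $y(\lambda)$ has polynomially many
    breakpoints on graphs of bounded treewidth, for arbitrary weights and
    data.
\end{example}

The degrees of the polynomials in this section are large, and they would
improve with the exponent in Theorem~\ref{Ithm:regions}. For general formulas,
Example~\ref{ex:sawtooth} shows that this exponent exceeds that of hyperplane
arrangements. For Minkowski formulas, our results place the exponent between
$k-1$ and $30k$, and we know no examples that grow faster than zonotopes.

\begin{op}
    Fix $k \ge 3$. Does every polytope in $\R^k$ given by a Minkowski formula
    of size $s$ have $O(s^{k-1})$ vertices?
\end{op}

\end{document}
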